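\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\head}[1]{\bigskip\noindent{\bf\boldmath #1}\par\nopagebreak\smallskip}

\begin{document}

\title{On the Belinschi--Nica semigroup of homomorphisms: \\
a short proof by shearing a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a probability measure $\mu$ on $\bR$ and $t\geq 0$, put
\[
\bB_t(\mu)=\bigl(\mu^{\boxplus(1+t)}\bigr)^{\uplus(1/(1+t))}.
\]
Belinschi and Nica proved that the maps $\bB_t$ are injective and weakly
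continuous, preserve the class of measures on $[0,\infty)$, and form a
semigroup of homomorphisms for the free multiplicative convolution
$\boxtimes$. We give a short proof of this theorem, with no assumption on
moments or on boundedness of supports.

All five assertions are deduced from one fact, which we obtain directly from
the definition: $\bB_t$ moves the graph of the function $z-1/G_\mu(z)$ by the
shear $(w,k)\mapsto(w+tk,k)$. No subordination theorem, commutation relation
between convolution powers, or operator model for these powers is used. The
same fact yields the relations of $\bB_t$ to the Boolean Bercovici--Pata
bijection, to the complex Burgers equation and to free Brownian motion.
\end{abstract}

\section{Introduction}

\head{1.1 The semigroup $\bB_t$.}

The purpose of this paper is to give a short proof of the main theorem of
Belinschi and Nica \cite{BN}. Write $\cM$ for the set of Borel probability
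measures on $\bR$, with the weak topology, and $\cM_+$ for those carried by
$[0,\infty)$. The free additive, Boolean and free multiplicative convolutions
are denoted by $\boxplus$, $\uplus$ and $\boxtimes$; the definitions we need
are recalled in Section 2. For $t\geq 0$ set
\begin{equation}\label{eq:def}
\bB_t(\mu)=\Bigl(\mu^{\boxplus(1+t)}\Bigr)^{\uplus(1/(1+t))},
\qquad \mu\in\cM .
\end{equation}

\begin{mainthm}[\cite{BN}]\label{thm:1}
The following hold for all $s,t\geq 0$.
\begin{enumerate}
\item[$1^o$] $\bB_s\circ\bB_t=\bB_{s+t}$.
\item[$2^o$] The map $\bB_t:\cM\to\cM$ is injective.
\item[$3^o$] The map $\bB_t$ is weakly continuous.
\item[$4^o$] $\bB_t(\cM_+)\subseteq\cM_+$.
\item[$5^o$] $\bB_t(\mu\boxtimes\nu)=\bB_t(\mu)\boxtimes\bB_t(\nu)$ whenever
$\mu\in\cM$ and $\nu\in\cM_+$.
\end{enumerate}
\end{mainthm}

Let $G_\mu$ be the Cauchy transform of $\mu$ on the upper half-plane $\bC^+$,
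and let $K_\mu(z)=z-1/G_\mu(z)$. The proof rests on the equivalence
\begin{equation}\label{eq:shear}
K_\mu(w)=k\quad\Longleftrightarrow\quad K_{\bB_t(\mu)}(w+tk)=k,
\end{equation}
valid whenever $w$ and $w+tk$ are in $\bC^+$. In other words, $\bB_t$ shears
the graph of $K_\mu$. Each part of Theorem \ref{thm:1} reflects an evident
property of the shears $(w,k)\mapsto(w+tk,k)$. Their parameters add under
composition ($1^o$), they are invertible ($2^o$) and continuous ($3^o$), and
they preserve $\Im(\overline{w}k)$, whose sign detects membership in $\cM_+$
($4^o$). Finally, $\boxtimes$ multiplies the heights $k$ of points which have
the same ratio $w/k$, while a shear keeps every height and adds $t$ to every
ratio ($5^o$).

\head{1.2 Relation to the Bercovici--Pata bijection and to free Brownian motion.}

The other three theorems of \cite{BN} also follow from \eqref{eq:shear} in a
few lines each, so we include them. Let $\bB$ be the Boolean Bercovici--Pata
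bijection \cite{BP} from $\cM$ onto the set of $\boxplus$-infinitely divisible
measures, and let $\gamma_t$ be the semicircle law of mean $0$ and variance
$t$.

\begin{mainthm}[\cite{BN}]\label{thm:2}
The maps $\bB_1$ and $\bB$ are equal.
\end{mainthm}

\begin{mainthm}[\cite{BN}]\label{thm:3}
For every $\mu\in\cM$, the function $h(t,z)=-K_{\bB_t(\mu)}(z)$ solves
$\partial_t h=h\,\partial_z h$ on $(0,\infty)\times\bC^+$.
\end{mainthm}

\begin{mainthm}[\cite{BN}]\label{thm:4}
For every $\nu\in\cM$ there is exactly one $\mu\in\cM$ with $K_\mu=G_\nu$. It
satisfies $K_{\bB_t(\mu)}=G_{\nu\boxplus\gamma_t}$ for all $t>0$.
\end{mainthm}

\head{1.3 Relation to earlier proofs.}

In \cite{BN}, part $1^o$ comes from a commutation relation between
$\boxplus$-powers and $\uplus$-powers, proved with the subordination theory of
Belinschi and Bercovici \cite{BB04,BB05}; see also Huang \cite{Hu}. Part $5^o$
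comes from two distributive laws that hold up to dilations. Parts $3^o$ and
$4^o$ are inherited from the convolution powers, for which they rest on the
$R$-transform criterion for weak convergence \cite{BV} and on the realization
of $\boxplus$-powers by free compression \cite{NS}. There are also
combinatorial treatments \cite{BN2,An,CENPW}, which cover several variables
but require moments.

The shortest earlier argument that we know for $1^o$ and $5^o$ is a change of
variable in the $S$-transform,
\begin{equation}\label{eq:S}
S_{\bB_t(\mu)}(u)=S_\mu\Bigl(\frac{u}{1-tu}\Bigr).
\end{equation}
This formula is derived in \cite[Remark 3.9]{BN} for compactly supported $\mu$
with non-zero mean, by passing between the $R$-, $S$-, $\eta$- and
$\Sigma$-transforms. Arizmendi and Hasebe \cite{AH} obtain a generalization on
$\cM_+$ by recognizing $\bB_t$ as a multiplicative subordination map. To get
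from there to arbitrary measures, one either imports $3^o$ and $4^o$ as above,
or constructs multiplicative subordination functions on all of
$\cM\times\cM_+$. The latter was done by Arizmendi, Hasebe and Kitagawa
\cite{AHK}, and applies to a wider family of maps.

Here a single proposition, proved with the identity theorem and the Schwarz
lemma, takes the place of these tools. It gives $1^o$--$4^o$ directly for
arbitrary measures, and it reduces $5^o$ to the fact that translating the
variable respects products of functions. Apart from the definitions needed to
state Theorem \ref{thm:1}, the only result of free probability quoted in its
proof is the weak continuity of $\boxtimes$.

\head{1.4 Further remarks, and plan of the paper.}

What we contribute is the route through the theorem; the individual formulas
have precedents. The implication ``$\Leftarrow$'' in \eqref{eq:shear} occurs
in \cite[Remark 4.2]{BN}, where it is deduced from subordination and serves to
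prove the Burgers equation. The converse can be read from the global inversion
theorem of \cite{BB05}, and the use of fixed points of self-maps of $\bC^+$ in
this subject goes back to \cite{BB05,BB07}. Lemma \ref{lem:shift} below is
\eqref{eq:S} in another coordinate. Lemma \ref{lem:mult} is Voiculescu's
multiplication theorem \cite{V}. We include a proof of it, a version of
Haagerup's Banach algebra argument \cite{Ha}, so that the place where freeness
enters can be seen. A reader who takes Voiculescu's theorem for granted, as
\cite{BN} and \cite{AH} do, may skip that proof.

Section 2 collects definitions and standard facts on Cauchy transforms.
Theorems \ref{thm:1} and \ref{thm:2} are proved in Section 3, and Theorems
\ref{thm:3} and \ref{thm:4} in Section 4.

\section{Background and notations}

\head{2.1 The function $K_\mu$.}

For $\mu\in\cM$ and $z\in\bC^+$ put
\[
G_\mu(z)=\int_\bR\frac{d\mu(r)}{z-r},\qquad F_\mu(z)=\frac{1}{G_\mu(z)},
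\qquad K_\mu(z)=z-F_\mu(z).
\]
The function $K_\mu$ is the self-energy of \cite{SW}. We use four standard
facts about Cauchy transforms, restated in terms of $K_\mu$.

\begin{enumerate}
\item[(K1)] The map $\mu\mapsto K_\mu$ is a bijection from $\cM$ onto the set
of analytic functions $K$ on $\bC^+$ with $\Im K\leq 0$ and
$\lim_{y\to\infty}K(iy)/y=0$.

\item[(K2)] If $\mu_n\to\mu$ in $\cM$, then $K_{\mu_n}\to K_\mu$ locally
uniformly on $\bC^+$. If $K_{\mu_n}\to K_\mu$ pointwise, then $\mu_n\to\mu$.

\item[(K3)] The support of $\mu$ is compact if and only if $K_\mu$ continues
analytically to a neighborhood of $\infty$ in the Riemann sphere, with real
values on the real axis. In that case $K_\mu(\infty)$ is the mean of $\mu$.

\item[(K4)] One has $\mu\in\cM_+$ if and only if
$\Im\bigl(\overline{z}K_\mu(z)\bigr)\leq 0$ for all $z\in\bC^+$.
\end{enumerate}

\noindent
Fact (K1) is the Nevanlinna description of the functions $F_\mu$
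\cite[Proposition 5.2]{BV}, and (K2) is the continuity theorem for Cauchy
transforms. Facts (K3) and (K4) come from Stieltjes inversion. For (K4), note
that
\[
\Im\bigl(\overline{z}K_\mu(z)\bigr)=|F_\mu(z)|^2\,\Im\bigl(zG_\mu(z)\bigr)
=-|F_\mu(z)|^2\int_\bR\frac{\Im z}{|z-r|^2}\;r\,d\mu(r),
\]
and that the signed measure $r\,d\mu(r)$ is non-negative exactly when its
Poisson integral is.

\head{2.2 Convolution powers and the map $\bB$.}

On a truncated cone $\{x+iy:|x|<y,\ y>M\}$, with $M$ depending on $\mu$, the
function $F_\mu$ has an analytic right inverse $F_\mu^{-1}$ with values in
$\bC^+$ and with $F_\mu^{-1}(\zeta)\sim\zeta$ at infinity. The Voiculescu
transform $\varphi_\mu(\zeta)=F_\mu^{-1}(\zeta)-\zeta$ determines $\mu$ and is
additive under $\boxplus$ \cite[Section 5]{BV}. The equation
$F_\mu(F_\mu^{-1}(\zeta))=\zeta$ can be written as
\begin{equation}\label{eq:phi}
K_\mu\bigl(\zeta+\varphi_\mu(\zeta)\bigr)=\varphi_\mu(\zeta).
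\end{equation}
The powers in \eqref{eq:def} are the probability measures defined by
\[
\varphi_{\mu^{\boxplus p}}=p\,\varphi_\mu\quad(p\geq 1),\qquad
K_{\mu^{\uplus q}}=q\,K_\mu\quad(q>0),
\]
the first equality being required on some truncated cone. They exist for every
$\mu\in\cM$, by \cite{NS,BB04} and by (K1) respectively. Their existence gives
\eqref{eq:def} its meaning, and we use nothing else about them. The bijection
$\bB$ is characterized by $\varphi_{\bB(\mu)}=K_\mu$ \cite[Section 6]{BP}.

\head{2.3 The operation $\boxtimes$.}

Let $\tau$ be a faithful normal tracial state on a von Neumann algebra. Two
unital subalgebras are free if $\tau$ vanishes on every non-empty product of
elements of trace zero taken alternately from the two. For $\mu\in\cM$ and
$\nu\in\cM_+$, the measure $\mu\boxtimes\nu$ is the distribution of
$b^{1/2}ab^{1/2}$, where $a$ and $b$ are free self-adjoint operators,
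affiliated with such an algebra, with distributions $\mu$ and $\nu$. The map
$\boxtimes:\cM\times\cM_+\to\cM$ is jointly weakly continuous
(\cite[Corollary 5.3.35]{AGZ}; see also \cite[Corollary 1.2]{AHK}).

If $\mu$ and $\nu$ have compact support, then $a$ and $b$ are bounded. In this
case $\mu\boxtimes\nu$ has compact support, its moments are $\tau((ab)^n)$,
and its mean is $\tau(a)\tau(b)$. Hence
$G_{\mu\boxtimes\nu}(z)=\tau\bigl((z-ab)^{-1}\bigr)$ for large $|z|$.

\section{Proof of Theorems 1 and 2}

We begin with the equivalence \eqref{eq:shear}.

\begin{proposition}\label{prop:shear}
Let $\mu\in\cM$ and $t\geq 0$. If $z,w\in\bC^+$ and $k\in\bC$ satisfy
$z=w+tk$, then
\[
K_{\bB_t(\mu)}(z)=k\quad\Longleftrightarrow\quad K_\mu(w)=k .
\]
\end{proposition}

\begin{proof}
Put $\sigma=\mu^{\boxplus(1+t)}$ and $\rho=\bB_t(\mu)$, so that
$K_\sigma=(1+t)K_\rho$. For $\zeta$ in a suitable truncated cone, let
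$c=\varphi_\mu(\zeta)$ and $v=F_\sigma^{-1}(\zeta)=\zeta+(1+t)c$. Equation
\eqref{eq:phi} for $\sigma$ says that $K_\rho(v)=c$, and for $\mu$ it says that
$K_\mu(v-tc)=c$. Thus
\begin{equation}\label{eq:fix}
K_\rho(v)=K_\mu\bigl(v-tK_\rho(v)\bigr)
\end{equation}
on a non-empty open subset of $\bC^+$. Since $\Im K_\rho\leq 0$, both sides are
defined and analytic on all of $\bC^+$, so \eqref{eq:fix} holds there. Taking
$v=z$ gives ``$\Rightarrow$''.

Suppose now that $K_\mu(w)=k$. Then $w$ is a fixed point of the analytic
self-map $f(v)=z-tK_\mu(v)$ of $\bC^+$. By \eqref{eq:fix}, so is
$w'=z-tK_\rho(z)$. The map $f$ is not the identity, because $\Im f\geq\Im z$,
so by the Schwarz lemma it has at most one fixed point. Hence $w=w'$ and
$k=K_\mu(w')=K_\rho(z)$.
\end{proof}

\begin{remark}[Proof of Theorem 1, parts $1^o$--$4^o$]
We use repeatedly that $z-tk\in\bC^+$ when $z\in\bC^+$, $t\geq0$ and
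$\Im k\leq 0$.

\smallskip
$1^o$ Let $z\in\bC^+$ and $k=K_{\bB_s(\bB_t(\mu))}(z)$. Three applications of
Proposition \ref{prop:shear} give
\[
k=K_{\bB_t(\mu)}(z-sk)=K_\mu(z-sk-tk)=K_{\bB_{s+t}(\mu)}(z).
\]

$2^o$ Suppose that $\bB_t(\mu)=\bB_t(\nu)$, and put $k=K_\mu(iy)$. For large
$y$ we have $iy+tk\in\bC^+$ by (K1), so the proposition gives
\[
k=K_{\bB_t(\mu)}(iy+tk)=K_{\bB_t(\nu)}(iy+tk)=K_\nu(iy).
\]
By the identity theorem $K_\mu=K_\nu$, that is, $\mu=\nu$.

\smallskip
$3^o$ Let $\mu_n\to\mu$ and fix $z\in\bC^+$. By the proposition,
$w=z-tK_{\bB_t(\mu)}(z)$ is the only solution of $w+tK_\mu(w)=z$ in $\bC^+$. By
(K2) and Hurwitz's theorem, for large $n$ there are solutions $w_n\in\bC^+$ of
$w_n+tK_{\mu_n}(w_n)=z$ with $w_n\to w$. Therefore
\[
K_{\bB_t(\mu_n)}(z)=K_{\mu_n}(w_n)\longrightarrow K_\mu(w)=K_{\bB_t(\mu)}(z),
\]
and (K2) gives $\bB_t(\mu_n)\to\bB_t(\mu)$.

\smallskip
$4^o$ Let $\mu\in\cM_+$, $z\in\bC^+$, $k=K_{\bB_t(\mu)}(z)$ and $w=z-tk$. By
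the proposition and (K4),
\[
\Im(\overline{z}k)=\Im(\overline{w}k)=\Im\bigl(\overline{w}K_\mu(w)\bigr)\leq 0 .
\]
So $\bB_t(\mu)\in\cM_+$, again by (K4). \qed
\end{remark}

For part $5^o$ we parametrize the graph of $K_\mu$ near $\infty$ by the ratio
$x=w/k$.

\begin{notation}
Let $\cM_*$ be the set of measures in $\cM$ with compact support and non-zero
mean. For $\mu\in\cM_*$, the function $w\mapsto w/K_\mu(w)$ has a simple pole
at $\infty$ by (K3), so it is invertible there. We can thus define an analytic
function $T_\mu$ near $\infty$ by
\begin{equation}\label{eq:T}
T_\mu\bigl(w/K_\mu(w)\bigr)=K_\mu(w).
\end{equation}
Its value at $\infty$ is the mean of $\mu$. The inverse of
$w\mapsto w/K_\mu(w)$ is $x\mapsto xT_\mu(x)$; hence $T_\mu$ determines $\mu$,
and $K_\mu(xT_\mu(x))=T_\mu(x)$. (In customary terms
$T_\mu(x)=1/S_\mu(1/(x-1))$, a reparametrization of Dykema's $T$-transform
\cite{Dy}. We will not need this.)
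\end{notation}

\begin{lemma}\label{lem:shift}
If $\mu\in\cM_*$ and $t\geq0$, then $\bB_t(\mu)\in\cM_*$ and
$T_{\bB_t(\mu)}(x)=T_\mu(x-t)$ near $\infty$.
\end{lemma}

\begin{proof}
Put $\rho=\bB_t(\mu)$. The function $H(w)=w+tK_\mu(w)$ is invertible near
$\infty$ and has real Laurent coefficients. By Proposition \ref{prop:shear},
$K_\rho(H(iy))=K_\mu(iy)$ for large $y$. So $K_\mu\circ H^{-1}$ continues
$K_\rho$ analytically to a neighborhood of $\infty$. It is real on the real
axis and non-zero at $\infty$, hence $\rho\in\cM_*$ by (K3). For large $|w|$
and $k=K_\mu(w)$ we now have $K_\rho(w+tk)=k$, and \eqref{eq:T} gives
$T_\rho(w/k+t)=k=T_\mu(w/k)$.
\end{proof}

\begin{lemma}[Voiculescu]\label{lem:mult}
If $\mu\in\cM_*$ and $\nu\in\cM_*\cap\cM_+$, then $\mu\boxtimes\nu\in\cM_*$ and
$T_{\mu\boxtimes\nu}=T_\mu T_\nu$ near $\infty$.
\end{lemma}

\begin{proof}
Take $a,b$ as in subsection 2.3, where we saw that $\mu\boxtimes\nu$ has
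compact support and mean $\tau(a)\tau(b)\neq0$. For large $|x|$ put
$k=T_\mu(x)$, $l=T_\nu(x)$, $\alpha=a/k$, $\beta=b/l$, and
\[
A=(\alpha-1)(x-\alpha)^{-1},\qquad B=(\beta-1)(x-\beta)^{-1}.
\]
Then $1+A=(x-1)(x-\alpha)^{-1}$, and the equation $K_\mu(xk)=k$ says exactly
that this element has trace $1$. So $\tau(A)=0$, and likewise $\tau(B)=0$. Both
$\|A\|$ and $\|B\|$ are $O(1/|x|)$, so $\|xAB\|<1$ for large $|x|$. Inverting
the identity
\[
(x-\alpha)(1-xAB)(x-\beta)=(x-\alpha)(x-\beta)-x(\alpha-1)(\beta-1)
=(x-1)(x-\alpha\beta)
\]
and multiplying by $(x-1)^2$, we get
\[
(x-1)(x-\alpha\beta)^{-1}=\sum_{n\geq 0}x^n\,(1+B)(AB)^n(1+A).
\]
Multiplied out, the right side consists of $1$ and of multiples of non-empty
alternating words in $A$ and $B$. By freeness its trace is $1$. Since
$\alpha\beta=ab/(kl)$, this says that $K_{\mu\boxtimes\nu}(xkl)=kl$. As
$xkl\to\infty$ with $x$, Equation \eqref{eq:T} gives
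$T_{\mu\boxtimes\nu}(x)=kl$.
\end{proof}

\begin{remark}[Proof of Theorem 1, part $5^o$]
Let first $\mu\in\cM_*$ and $\nu\in\cM_*\cap\cM_+$. By part $4^o$ and the two
lemmas, both $\bB_t(\mu\boxtimes\nu)$ and $\bB_t(\mu)\boxtimes\bB_t(\nu)$
belong to $\cM_*$, and for both of them the function $T$ is
\[
x\mapsto T_\mu(x-t)\,T_\nu(x-t).
\]
So the two measures are equal. Such pairs $(\mu,\nu)$ are dense in
$\cM\times\cM_+$: given a measure, move its mass outside $[-n,n]$ to $0$, and
then translate by $1/n$ if the mean vanishes. Both sides of $5^o$ are
continuous in $(\mu,\nu)$, by part $3^o$ and the continuity of $\boxtimes$.
Hence they agree on all of $\cM\times\cM_+$. \qed
\end{remark}

\begin{remark}[Proof of Theorem 2]
Let $\rho=\bB_1(\mu)$ and $k=\varphi_\rho(\zeta)$, with $\zeta$ in a truncated
cone. By \eqref{eq:phi} we have $K_\rho(\zeta+k)=k$, so $K_\mu(\zeta)=k$ by
Proposition \ref{prop:shear}. Thus $\varphi_\rho=K_\mu$, which means that
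$\rho=\bB(\mu)$. \qed
\end{remark}

\section{Relation to the Burgers equation and to free Brownian motion}

Proposition \ref{prop:shear} says that $K_{\bB_t(\mu)}(z)$ is constant along
the straight lines $t\mapsto w+tK_\mu(w)$, as long as they stay in $\bC^+$.
These lines are the characteristics of the Burgers equation.

\begin{remark}[Proof of Theorem 3]
Put $k=k(t,z)=K_{\bB_t(\mu)}(z)$ and $w=z-tk$. Differentiating
$k=K_\mu(z-tk)$ in $z$ gives $(1+tK_\mu'(w))(1-t\,\partial_zk)=1$, so
$1+tK_\mu'(w)\neq 0$. The implicit function theorem therefore gives a smooth
local solution of $k=K_\mu(z-tk)$, and by Proposition \ref{prop:shear} this
solution is $k(t,z)$. Its derivatives are
\[
\partial_zk=\frac{K_\mu'(w)}{1+tK_\mu'(w)},\qquad
\partial_tk=\frac{-k\,K_\mu'(w)}{1+tK_\mu'(w)} .
\]
So $h=-k$ satisfies $\partial_th=h\,\partial_zh$. \qed
\end{remark}

\begin{remark}[Proof of Theorem 4]
The measure $\mu$ exists and is unique by (K1). Let
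$\lambda=\nu\boxplus\gamma_t$, so that
$\varphi_\lambda(\zeta)=\varphi_\nu(\zeta)+t/\zeta$ on a truncated cone. At
$z=F_\lambda^{-1}(\zeta)$ we have $G_\lambda(z)=1/\zeta$ and
$z-t/\zeta=F_\nu^{-1}(\zeta)$. This gives the familiar equation
\[
G_\lambda(z)=G_\nu\bigl(z-tG_\lambda(z)\bigr),
\]
first at these points and then, by the identity theorem, on $\bC^+$. Since
$G_\nu=K_\mu$, Proposition \ref{prop:shear} with $k=G_\lambda(z)$ yields
$K_{\bB_t(\mu)}(z)=G_\lambda(z)$. \qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} G. W. Anderson, A. Guionnet, O. Zeitouni.
{\em An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{An} M. Anshelevich. Free evolution on algebras with two states,
arXiv:0803.4280.

\bibitem{AH} O. Arizmendi, T. Hasebe. Free subordination and Belinschi--Nica
semigroup, {\em Complex Anal. Oper. Theory} 10 (2016); arXiv:1408.5983.

\bibitem{AHK} O. Arizmendi, T. Hasebe, Y. Kitagawa. Free multiplicative
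convolution with an arbitrary measure on the real line, arXiv:2503.14992.

\bibitem{BB04} S. T. Belinschi, H. Bercovici. Atoms and regularity for measures
in a partially defined free convolution semigroup, {\em Math. Z.} 248 (2004),
665--674.

\bibitem{BB05} S. T. Belinschi, H. Bercovici. Partially defined semigroups
relative to multiplicative free convolution, {\em Int. Math. Res. Not.} (2005),
65--101.

\bibitem{BB07} S. T. Belinschi, H. Bercovici. A new approach to subordination
results in free probability, {\em J. Anal. Math.} 101 (2007), 357--365.

\bibitem{BN} S. T. Belinschi, A. Nica. On a remarkable semigroup of
homomorphisms with respect to free multiplicative convolution,
{\em Indiana Univ. Math. J.} 57 (2008), 1679--1713; arXiv:math/0703295.

\bibitem{BN2} S. T. Belinschi, A. Nica. Free Brownian motion and evolution
towards $\boxplus$-infinite divisibility for $k$-tuples, arXiv:0711.3787.

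\bibitem{BP} H. Bercovici, V. Pata. Stable laws and domains of attraction in
free probability theory (with an appendix by P. Biane), {\em Ann. of Math.} 149
(1999), 1023--1060.

\bibitem{BV} H. Bercovici, D. Voiculescu. Free convolution of measures with
unbounded support, {\em Indiana Univ. Math. J.} 42 (1993), 733--773.

\bibitem{CENPW} A. Celestino, K. Ebrahimi-Fard, A. Nica, D. Perales, L. Witzman.
Multiplicative and semi-multiplicative functions on non-crossing partitions,
and relations to cumulants, arXiv:2106.16072.

\bibitem{Dy} K. Dykema. Multilinear function series and transforms in free
probability theory, {\em Adv. Math.} 208 (2007), 351--407.

\bibitem{Ha} U. Haagerup. On Voiculescu's $R$- and $S$-transforms for free
non-commuting random variables, in {\em Free Probability Theory}, Fields Inst.
Commun. 12, Amer. Math. Soc., 1997, 127--148.

\bibitem{Hu} H.-W. Huang. Supports, regularity, and $\boxplus$-infinite
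divisibility for measures of the form $(\mu^{\boxplus p})^{\uplus q}$,
arXiv:1209.5787.

\bibitem{NS} A. Nica, R. Speicher. On the multiplication of free $N$-tuples of
noncommutative random variables, {\em Amer. J. Math.} 118 (1996), 799--837.

\bibitem{SW} R. Speicher, R. Woroudi. Boolean convolution, in
{\em Free Probability Theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997,
267--279.

\bibitem{V} D. Voiculescu. Multiplication of certain non-commuting random
variables, {\em J. Operator Theory} 18 (1987), 223--235.

\end{thebibliography}

\end{document}
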